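\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Interpolation spaces between $\alpha$-modulation spaces]{Full characterization of lattice structure in interpolation spaces between $\alpha$-modulation spaces}
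\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spaces obtained by interpolating two $\alpha$-modulation spaces with different $\alpha$, such as a modulation space and a Besov space. Apart from two Hilbertian cases, we prove that they are not isomorphic to complemented subspaces of Banach lattices. This holds for the complex method, the real method and every other method of exponent $\theta$. Hence these spaces have no unconditional basis and no atomic decomposition with a solid coefficient space. We also determine exactly how many derivatives such a description must lose. The method applies as well to general decomposition spaces and to the couple $(\mathscr FL^q,L^p)$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Many function spaces are defined by cutting the frequency space into pieces and measuring the size of each piece. Unit cubes give the modulation spaces $M^s_{p,q}$, and dyadic annuli give the Besov spaces $B^s_{p,q}$. Both are decomposition spaces in the sense of Feichtinger and Gr\"obner \cite{FG}. The $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$ of Gr\"obner \cite{Gr} connect the two scales, with $M^{s,0}_{p,q}=M^s_{p,q}$ and $M^{s,1}_{p,q}=B^s_{p,q}$.

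Each of these spaces is described by size conditions. Namely, there are a coefficient map into a solid function or sequence space and a synthesis map which recovers the function. This principle underlies the $\varphi$-transform, wavelet and Gabor expansions, and coorbit theory; see the survey \cite{FV}, and \cite{BN,Fo} for $\alpha$-modulation spaces.

There are two basic questions about the relation between different values of $\alpha$. The first concerns embeddings. After the work of Han and Wang \cite{HW}, it was settled by Guo, Fan, Wu and Zhao \cite{GFWZ} and by Voigtlaender \cite{Vo}. The second asks what the interpolation spaces between a modulation space and a Besov space are. The $\alpha$-modulation spaces were the natural candidates (see the discussion in \cite{FV}), but for the complex method they were ruled out by the following result.

\begin{proposition}[\textbf{\cite{GFWZi}, Theorem 1.1}]\label{old}
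Let $\alpha_1\neq\alpha_2$ and $0<\theta<1$. The space $[M^{s_1,\alpha_1}_{p_1,q_1},M^{s_2,\alpha_2}_{p_2,q_2}]_\theta$ can coincide with an $\alpha$-modulation space only if $p_1=q_1=2$ or $p_2=q_2=2$.
\end{proposition}

This leaves open whether another covering, another family of atoms or another transform describes the interpolation spaces. The goal of this paper is to show that no description by size conditions exists, and to measure exactly by how much it fails.

All spaces are complex. We say that an operator $T$ on a Banach space $X$ \emph{factors through a Banach lattice} if $T=BA$, where $A:X\to Z$ and $B:Z\to X^{**}$ are bounded and $Z$ is a Banach lattice. We write $\Lat(T)$ for the infimum of $\|A\|\|B\|$. The identity has such a factorization exactly when $X$ has \emph{local unconditional structure} in the sense of Gordon and Lewis \cite{GL,FJT}. In our positive results $B$ takes its values in $X$.

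Let $J^{-\sigma}$ be the Fourier multiplier with symbol $(1+|\xi|^2)^{-\sigma/2}$. Writing $\vee$ and $\wedge$ for maximum and minimum, we put
\begin{gather}
\omega(p,q)=\Big(\frac1p\vee\frac1q\vee\frac12\Big)-\Big(\frac1p\wedge\frac1q\wedge\frac12\Big),\notag\\
\gamma=\big[(1-\theta)\,\omega(p_1,q_1)\big]\wedge\Big[\theta\,\Big|\frac1{p_2}-\frac12\Big|\Big].\label{gamma}
\end{gather}
Our main result covers every interpolation functor of exponent $\theta$, in particular $[\cdot,\cdot]_\theta$ and $(\cdot,\cdot)_{\theta,r}$ for $1\le r\le\infty$.

\begin{theorem}[\textbf{Sharp lattice factorization}]\label{main}
Let $1\le p_i,q_i\le\infty$, $s_i\in\R$, $0\le\alpha_1<\alpha_2\le1$ and $0<\theta<1$. Let $\FF$ be an interpolation functor of exponent $\theta$, and set
\[
X=\FF\big(M^{s_1,\alpha_1}_{p_1,q_1}(\R^n),M^{s_2,\alpha_2}_{p_2,q_2}(\R^n)\big),\qquad \sigma_*=n(\alpha_2-\alpha_1)\gamma .
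\]
\begin{enumerate}
\item $X$ is isomorphic to a complemented subspace of a Banach lattice if and only if
\begin{equation}\label{exc}
p_2=2\qquad\text{or}\qquad p_1=q_1=2 .
\end{equation}
In all other cases $X$ does not even have local unconditional structure.
\item The operator $J^{-\sigma}:X\to X$ factors through a Banach lattice if $\sigma>\sigma_*$, and does not if $0\le\sigma<\sigma_*$.
\item If $\FF=[\cdot,\cdot]_\theta$ and $q_1\wedge q_2<\infty$, then it also factors for $\sigma=\sigma_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that \eqref{exc} fails. Then $X$ has no unconditional basis and no Banach frame with a solid coefficient space. It is not isomorphic, even as an abstract Banach space, to a coorbit space or to a decomposition space built on $L^p$, since these are complemented in lattices. Moreover, if a space $Y$ of any of these kinds satisfies $J^{-\sigma}X\hookrightarrow Y\hookrightarrow X$, then $\sigma\ge\sigma_*$.

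For example, $[M^s_{p,q},B^s_{p,q}]_\theta$ has local unconditional structure if and only if $p=2$. For $1<p=q<\infty$, $p\ne2$, it is a reflexive space without an unconditional basis, although both endpoints are isomorphic to $\ell^p$. Here $\sigma_*=n(\theta\wedge(1-\theta))|1/p-1/2|$. Garling and Montgomery-Smith \cite{GM} showed earlier, with specially constructed couples, that interpolation between two copies of $\ell^1$ can destroy properties such as finite cotype.
\end{remark}

We have two companion results. The first shows that the intermediate $\alpha$-modulation spaces arise from no interpolation method at all.

\begin{theorem}[\textbf{Arbitrary methods}]\label{any}
Let $0\le\alpha_1<\alpha<\alpha_2\le1$, $1\le p,q,p_i,q_i\le\infty$ and $s,s_i\in\R$. If $(p,q)\ne(2,2)$, then $M^{s,\alpha}_{p,q}$ is not an interpolation space for the couple $(M^{s_1,\alpha_1}_{p_1,q_1},M^{s_2,\alpha_2}_{p_2,q_2})$.
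\end{theorem}

\begin{theorem}[\textbf{Lebesgue and Fourier--Lebesgue spaces}]\label{FL}
Let $1\le p,q\le\infty$, and let $\FF$ have exponent $\theta\in(0,1)$. On $\R^n$ and on $\T^n$, the space $\FF(\mathscr FL^q,L^p)$ has local unconditional structure if and only if $p=2$ or $q=2$.
\end{theorem}

Comparing norms of test functions cannot prove Theorem \ref{main}, because the lattice $Z$ is unknown and need not be related to the Fourier transform. We use instead the trace duality method of Gordon and Lewis \cite{GL}. It reduces the problem to finding random vectors $f_L,g_L$ such that
\[
\sum_i|w_iz_i|\lesssim\sum_L\E|\la w,f_L\ra|\;\E|\la z,g_L\ra|\qquad\text{for all }w,z,
\]
while $\|f_L\|_X\|g_L\|_{X^*}$ is much smaller than for vectors of independent signs. The main new step is the construction of these vectors. We build them from randomly placed Dirac combs on a group with $N$ elements. A comb has density $\rho$ in space and $\delta$ in frequency, with $\rho\delta=1/N$. One endpoint gains a power of $\rho$ and the other a power of $\delta$, so the interpolation space gains $N^{-\gamma}$ for every comb. The matching factorization is obtained by replacing the local structure of one endpoint by a Hilbertian one.

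The paper is organized as follows. Section 2 contains definitions and standard facts. In Section 3 we reduce the problem to a finite model, which is estimated in Section 4. The factorizations are constructed in Section 5. In Section 6 we prove the three theorems, extend the first to general decomposition spaces, and make some comments.

\section{PRELIMINARIES}

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. When an integer $N\ge2$ is present, $a\lessapprox b$ means $a\le C(\log N)^Cb$ with $C$ independent of $N$. We put $e(t)=e^{2\pi it}$, $t_+=t\vee0$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The conjugate exponent of $p$ is $p'$. The Fourier transform is $\mathscr Ff(\xi)=\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The pairing $\la f,g\ra$ is $\int f\bar g$ on $\R^n$ and $\sum_if_i\bar g_i$ on a finite set.

By a \emph{decomposition} we mean a family $(\eta_k)_{k\in I}$ of nonzero real functions in $C_c^\infty(\R^n)$ with $\sum\eta_k=1$ and $\sup_k\|\mathscr F^{-1}\eta_k\|_1<\infty$. We require that the sets $Q_k=\supp\eta_k$ form a locally finite family, and that the sets $k^*=\{l:Q_l\cap Q_k\ne\emptyset\}$ have bounded cardinality. Put
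\[
\Box_k=\mathscr F^{-1}\eta_k\mathscr F,\qquad \Box_k^*=\sum_{l\in k^*}\Box_l .
\]
These operators are uniformly bounded on $L^p$, and $\Box^*_k\Box_k=\Box_k$. Let $w_k>0$ satisfy $w_l\sim w_k$ for $l\in k^*$. The decomposition space $\cD^w_{p,q}$ is the Banach space of all $f$ with $\hat f\in\mathscr D'(\R^n)$ and
\[
\|f\|_{\cD^w_{p,q}}=\big\|(w_k\|\Box_kf\|_p)_k\big\|_{\ell^q}<\infty
\]
(see \cite{FG,Vo}). H\"older's inequality and the bounded overlap give
\begin{gather}
|\la f,g\ra|\lesssim\|f\|_{\cD^w_{p,q}}\|g\|_{\cD^{1/w}_{p',q'}}\qquad(\hat g\in C_c^\infty),\label{dual}\\
\Big\|\sum_k\Box_k^*F_k\Big\|_{\cD^w_{p,q}}\lesssim\big\|(w_k\|F_k\|_p)_k\big\|_{\ell^q}.\label{syn}
\end{gather}

For $0\le\alpha<1$ we use the usual $\alpha$-decomposition \cite{HW,GFWZ}. It is indexed by $k\in\Z^n$, and $Q_k$ lies in the ball with center $\la k\ra^{\frac\alpha{1-\alpha}}k$ and radius $C\la k\ra^{\frac\alpha{1-\alpha}}$. For $\alpha=1$ we use the inhomogeneous dyadic decomposition. In both cases we choose $\lambda_k\in\{1,2,4,\dots\}$ with $\la\xi\ra\sim\lambda_k$ on $Q_k$. We need only the following standard properties.
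\begin{itemize}
\item[(A1)] $\diam Q_k\lesssim\lambda_k^\alpha$ and $|\partial^\beta\eta_k|\le C_\beta\lambda_k^{-\alpha|\beta|}$.
\item[(A2)] If $\alpha\le\alpha'\le1$, a set of diameter $O(\lambda^{\alpha'})$ on which $\la\xi\ra\sim\lambda$ meets $O(\lambda^{n(\alpha'-\alpha)})$ of the sets $Q_k$.
\end{itemize}
The space $M^{s,\alpha}_{p,q}$ is $\cD^w_{p,q}$ with $w_k=\lambda_k^s$; it is contained in $\mathscr S'$. The symbols $\lambda_k^\sigma\la\xi\ra^{-\sigma}\eta_k(\xi)$ also satisfy (A1). Hence $J^{-\sigma}$ is bounded from $M^{s,\alpha}_{p,q}$ to $M^{s+\sigma,\alpha}_{p,q}$.

An interpolation functor $\FF$ on Banach couples has \emph{exponent} $\theta$ if
\[
\|T\|_{\FF(X_1,X_2)\to\FF(Y_1,Y_2)}\le C\|T\|_{X_1\to Y_1}^{1-\theta}\|T\|_{X_2\to Y_2}^\theta
\]
for all operators between couples (see \cite{BL}).

\begin{lemma}\label{functor}
Let $\FF$ have exponent $\theta$ and let $X=\FF(X_1,X_2)$. For $f\in X_1\cap X_2$ and $g\in(X_1+X_2)^*$,
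\[
\|f\|_X\lesssim\|f\|_{X_1}^{1-\theta}\|f\|_{X_2}^\theta,\qquad \|g\|_{X^*}\lesssim\|g\|_{X_1^*}^{1-\theta}\|g\|_{X_2^*}^\theta .
\]
If $X_1,X_2$ are solid Banach function spaces on one measure space, then $X$ is a Banach lattice under an equivalent norm.
\end{lemma}

\begin{proof}
Regard $f$ and $g$ as operators from and to the couple $(\C,\C)$. For the last claim, multiplications by functions $|\phi|\le1$ are uniformly bounded on $X$. Thus $\sup_\phi\|\phi f\|_X$ is an equivalent lattice norm.
\end{proof}

All random vectors below take finitely many values. For independent random signs $\varepsilon_i$ we use Khintchine's inequality and the usual subgaussian bound:
\begin{gather}
\E\Big|\sum_i\varepsilon_ia_i\Big|\gtrsim\|a\|_{\ell^2},\label{kh}\\
\E\max_{1\le k\le N}\Big|\sum_i\varepsilon_ia_{k,i}\Big|\lesssim\sqrt{\log N}\,\max_k\|(a_{k,i})_i\|_{\ell^2}.\label{mx}
\end{gather}

\section{Reduction to a finite model}

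We begin with a test which applies to all Banach lattices at once. It is a form of the trace duality in \cite{GL,Go}, and we include the proof. If $I$ is finite, $R:X\to\C^I$ is bounded and $b\in\C^I$, we write $R^*b$ for the functional $x\mapsto\la Rx,b\ra$.

\begin{lemma}[\textbf{Trace test}]\label{trace}
Let $(f_L,g_L)_L$ be finitely many pairs of random vectors in $\C^I$ such that
\begin{equation}\label{dom}
\sum_{i\in I}|w_iz_i|\le C_0\sum_L\E|\la w,f_L\ra|\;\E|\la z,g_L\ra|\qquad(w,z\in\C^I).
\end{equation}
Then for all bounded linear maps $S:\C^I\to X$, $T:X\to X$ and $R:X\to\C^I$,
\[
|\tr(RTS)|\le C_0\Lat(T)\sum_L\E\|Sf_L\|_X\;\E\|R^*g_L\|_{X^*}.
\]
\end{lemma}

\begin{proof}
Let $T=BA$ be a factorization through $Z$. Put $u_i=ASe_i\in Z$, and define $v_i\in Z^*$ by $v_i(y)=(By)(R^*e_i)$. Then $\tr(RTS)=\sum v_i(u_i)$.

By Kakutani's representation theorem, the ideal of $Z$ generated by $\sum|u_i|$ is lattice isomorphic to a space $C(K)$. On this ideal the $v_i$ are given by measures $h_i\,d\mu$, with one finite positive measure $\mu$. For $a,b\in\C^I$ we have
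\[
\int_K|ASa|\,\Big|\sum_i\bar b_ih_i\Big|\,d\mu=\sup_{\substack{\phi\in C(K)\\|\phi|\le1}}\Big|\sum_i\bar b_iv_i(\phi\,ASa)\Big|\le\|A\|\|B\|\|Sa\|_X\|R^*b\|_{X^*},
\]
because $|\phi\,ASa|\le|ASa|$ in $Z$. Now apply \eqref{dom} to $w=(\overline{u_i(t)})_i$ and $z=(h_i(t))_i$, with $f_L$ and $g_L$ taken independent. Integrating in $t\in K$ gives the result.
\end{proof}

Next we define the model. Let $P$ be a prime, $1\le d\le n$, $G=(\Z/P\Z)^d$ and $N=P^d$. We identify $G$ with $\{0,\dots,P-1\}^d$, and with a subset of $\Z^n$ by adding zero coordinates. For $u\in\C^G$ put
\[
\hat u(k)=N^{-1/2}\sum_{x\in G}u(x)e(-k\cdot x/P).
\]
Let $M=G$ or $M=\{0\}$. For $a\in\C^{G\times M}$ we take this transform in the first variable, and define
\[
\|a\|_{\cE_{p,q}}=\Big\|\big(\|\hat a(k,\cdot)\|_{\ell^p(M)}\big)_k\Big\|_{\ell^q(G)},\qquad
\|a\|_{\cL_p}=N^{\frac12-\frac1p}\|a\|_{\ell^p(G\times M)}.
\]
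The dual spaces are $\cE_{p',q'}$ and $\cL_{p'}$.

Consider a progression $\Xi=\{\xi_k=\xi_0+\sum_{i\le d}k_iv_i:k\in G\}\subset\R^n$, where $v_1,\dots,v_d$ are linearly independent. Let $\cD=\cD^w_{p,q}$, fix a constant $C_1$, and suppose that $C_1^{-1}w_\Xi\le w_l\le C_1w_\Xi$ whenever $Q_l$ meets $\Xi$. We then say that $\Xi$ is
\begin{itemize}
\item \emph{spread} for $\cD$ if each $Q_l$ contains at most $C_1$ points of $\Xi$;
\item \emph{concentrated} for $\cD$ if at most $C_1$ of the sets $Q_l$ meet $\Xi$.
\end{itemize}

Fix $\varphi\in\mathscr S$ with $\supp\hat\varphi\subset(-1,1)^n$ and orthonormal integer translates. Choose an invertible matrix $\Lambda$ and a positive integer $t$ with $v_i=2t\Lambda e_i$ for $i\le d$. We take $t$ so large and $\Lambda$ so small that every $Q_l$ meeting $\xi_k+\Lambda[-1,1]^n$ contains $\xi_k$. This can be done for finitely many decompositions at the same time. The functions
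\[
\psi_{k,m}(x)=|\det\Lambda|^{1/2}e(\xi_k\cdot x)\,\varphi(\Lambda^Tx-m),\qquad(k,m)\in G\times M,
\]
are orthonormal, since their spectra lie in the disjoint sets $\xi_k+\Lambda(-1,1)^n$. Define $S$ and $R$ by
\begin{equation}\label{SR}
Sa=\sum_{k,m}\hat a(k,m)\psi_{k,m},\qquad\la Rf,b\ra=\la f,Sb\ra .
\end{equation}
Then $RS$ is the identity.

\begin{proposition}[\textbf{Transference}]\label{transfer}
Let $E=\cE_{p,q}$ if $\Xi$ is spread for $\cD$, and $E=\cL_p$ if $\Xi$ is concentrated for $\cD$. With $\kappa=w_\Xi|\det\Lambda|^{1/2-1/p}$ we have
\begin{equation}\label{ret}
\|Sa\|_{\cD}\lessapprox\kappa\|a\|_E,\qquad\|Rf\|_E\lessapprox\kappa^{-1}\|f\|_{\cD}.
\end{equation}
The constants depend on $C_1$ but not otherwise on $P,\Xi,\Lambda$.
\end{proposition}

\begin{proof}
The second estimate follows from \eqref{dual} and the first estimate for $\cD^{1/w}_{p',q'}$. For the first, note that $\sum_{m\in\Z^n}|\varphi(y-m)|$ is bounded. H\"older's inequality therefore gives, for $\Z^n$-periodic functions $T_m$,
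\begin{equation}\label{per}
\Big\|\sum_m\varphi(\cdot-m)T_m\Big\|_p\lesssim\big\|(\|T_m\|_{L^p([0,1]^n)})_m\big\|_{\ell^p}.
\end{equation}

\textbf{Case 1. $\Xi$ is spread.} By the choice of $\Lambda$ and \eqref{per} with constant $T_m$,
\[
\|\Box_lSa\|_p\lesssim|\det\Lambda|^{\frac12-\frac1p}\sum_{k:\,\xi_k\in Q_l}\|\hat a(k,\cdot)\|_{\ell^p}.
\]
The sum has boundedly many terms, and each $k$ occurs for boundedly many $l$. This gives the claim.

\textbf{Case 2. $\Xi$ is concentrated.} Now $\|Sa\|_{\cD}\lesssim w_\Xi\|Sa\|_p$. Write $y=\Lambda^Tx$ and $y'=(y_1,\dots,y_d)$. Then
\[
|Sa(x)|=|\det\Lambda|^{1/2}\Big|\sum_m\varphi(y-m)T_m(2ty')\Big|,
\]
where, with $D(z)=\sum_{k\in G}e(k\cdot z)$,
\[
T_m(z)=\sum_{k\in G}\hat a(k,m)e(k\cdot z)=N^{-1/2}\sum_{x\in G}a(x,m)D(z-x/P).
\]
The Dirichlet kernel satisfies $\|D\|_{L^1(\T^d)}\lessapprox1$ and $\sup_z\sum_{x\in G}|D(z-x/P)|\lessapprox N$. Interpolating between $p=1$ and $p=\infty$, we obtain
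\begin{equation}\label{mz}
\|T_m\|_{L^p(\T^d)}\lessapprox N^{\frac12-\frac1p}\|a(\cdot,m)\|_{\ell^p}.
\end{equation}
Now \eqref{per} completes the proof.
\end{proof}

\section{Asymptotic estimates for the finite model}

In this section $\|u\|_p=(N^{-1}\sum_x|u(x)|^p)^{1/p}$ for $u\in\C^G$, and $L$ runs over the powers of $2$ in $[1,N]$. Let $w^*(1)\ge w^*(2)\ge\cdots$ be the decreasing rearrangement of $|w|$, and put
\[
\|w\|_{(L)}=L^{-1/2}\sum_{i\le L}w^*(i).
\]
We have $\|w\|_{(L)}\ge L^{1/2}w^*(L)$. Hence the rearrangement inequality gives
\begin{equation}\label{rearr}
\sum_{x\in G}|w(x)z(x)|\le\sum_LL\,w^*(L)z^*(L)\le\sum_L\|w\|_{(L)}\|z\|_{(L)}.
\end{equation}

The next lemma detects $\|w\|_{(L)}$ by a random vector which is sparse in space, in frequency, or in both, as the exponents require. It is suggested by the role of Dirac combs as extremals of the discrete uncertainty principle \cite{DS}.

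\begin{lemma}[\textbf{Random combs}]\label{comb}
For each $L$ there are $\rho,\delta\in(0,1]$ with $\rho\delta=1/N$ and the following property. For all $1\le p,q\le\infty$ there is a random vector $u\in\C^G$ such that
\begin{gather}
\E|\la w,u\ra|\gtrsim\|w\|_{(L)}\qquad(w\in\C^G),\label{low}\\
\E\|u\|_p\lessapprox\rho^{(\frac1p-\frac12)_+},\qquad\E\|\hat u\|_q\lessapprox\delta^{(\frac1q-\frac12)_+}.\label{up}
\end{gather}
\end{lemma}

\begin{proof}
Let $K=\lfloor(N/L)^{1/d}\rfloor$, $\rho=K^d/N$ and $\delta=K^{-d}$. Then $2^{-d}/L\le\rho\le1/L$. Let $B=\{0,\dots,K-1\}^d\subset G$. Choose $y,\zeta\in G$ and $\Theta\in GL_d(\Z/P\Z)$ uniformly and independently, and set
\[
\Sigma=y+\Theta B,\qquad c(x)=\rho^{-1/2}e(\zeta\cdot x/P)1_\Sigma(x).
\]

\textbf{Upper bound estimates for $c$.} Clearly $\|c\|_p=\rho^{1/p-1/2}$. The function $|\hat c|$ is a rearrangement of
\[
k\mapsto K^{-d/2}\prod_{i=1}^d\Big|\sum_{0\le x<K}e(k_ix/P)\Big|.
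\]
Thus $\|\hat c\|_\infty=\delta^{-1/2}$ and $\|\hat c\|_1\lesssim(\log P)^d\delta^{1/2}$. By H\"older's inequality, $\|\hat c\|_q\lessapprox\delta^{1/q-1/2}$.

\textbf{Lower bound estimates for $c$.} The $L^1$ norm of a function dominates each of its Fourier coefficients. Averaging in $\zeta$ therefore gives
\[
\E|\la w,c\ra|\ge\rho^{-1/2}\,\E\max_{x\in\Sigma}|w(x)|.
\]
Let $\Omega$ be a set of $L$ points carrying the largest values of $|w|$, and let $\nu=|\Sigma\cap\Omega|$. The affine group acts transitively on ordered pairs of distinct points of $G$. Hence, for $x\ne x'$,
\[
\mathbb P(x\in\Sigma)=\rho,\qquad\mathbb P(x'\in\Sigma\mid x\in\Sigma)=\frac{K^d-1}{N-1}\le\frac1L .
\]
For $x\in\Omega$ we get $\E(\nu\mid x\in\Sigma)\le2$, so $\E(\nu^{-1}\mid x\in\Sigma)\ge1/2$ by Jensen's inequality. The maximum of $|w|$ on $\Sigma$ is at least its mean on $\Sigma\cap\Omega$. Consequently
\[
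\E\max_{x\in\Sigma}|w(x)|\ge\sum_{x\in\Omega}|w(x)|\,\rho\,\E(\nu^{-1}\mid x\in\Sigma)\ge\frac\rho2\sum_{x\in\Omega}|w(x)|.
\]
Since $\rho\sim1/L$, the vector $c$ satisfies \eqref{low}.

Now let $\varepsilon=(\varepsilon(x))_{x\in G}$ be independent signs, independent of $c$.

\textbf{Case 1. $p\le2$, $q\le2$.} Take $u=c$.

\textbf{Case 2. $p\le2<q$.} Take $u=\varepsilon c$. Then $|u|=|c|$, and $\E\|\hat u\|_\infty\lessapprox1$ by \eqref{mx}, since $\|c\|_2=1$. Applying the lower bound for $c$ to $\varepsilon w$ gives \eqref{low}.

\textbf{Case 3. $q\le2<p$.} Take $u(x)=N^{-1/2}\sum_{v\in G}\varepsilon(v)c(x-v)$, so that $\hat u=\hat\varepsilon\,\hat c$. By \eqref{mx}, $\E\|u\|_\infty\lessapprox1$ and $\E\|\hat\varepsilon\|_\infty\lessapprox1$. This gives \eqref{up}. By \eqref{kh} and the Cauchy--Schwarz inequality,
\[
\E|\la w,u\ra|\gtrsim\E\Big(\frac1N\sum_v|\la w(\cdot+v),c\ra|^2\Big)^{1/2}\ge\frac1N\sum_v\E|\la w(\cdot+v),c\ra|\gtrsim\|w\|_{(L)}.
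\]

\textbf{Case 4. $p>2$, $q>2$.} Take $u=\varepsilon$. Use \eqref{mx} for \eqref{up}, and \eqref{kh} with $\|w\|_{\ell^2}\ge\|w\|_{(L)}$ for \eqref{low}.
\end{proof}

\begin{proposition}[\textbf{Asymptotic estimate}]\label{local}
Assume that $M=G$, or that $M=\{0\}$ and $p_1=q_1$. Put $E_1=\cE_{p_1,q_1}$ and $E_2=\cL_{p_2}$. Let $(X_1,X_2)$ be a Banach couple, and let $S:\C^{G\times M}\to X_1\cap X_2$ and $R:X_1+X_2\to\C^{G\times M}$ be linear maps with
\[
\|Sa\|_{X_i}\lessapprox\kappa_i\|a\|_{E_i},\qquad\|Rf\|_{E_i}\lessapprox\kappa_i^{-1}\|f\|_{X_i}\qquad(i=1,2)
\]
for some $\kappa_i>0$. If $\FF$ has exponent $\theta$ and $\gamma$ is given by \eqref{gamma}, then every bounded operator $T$ on $X=\FF(X_1,X_2)$ satisfies
\[
\frac{|\tr(RTS)|}{N|M|}\lessapprox N^{-\gamma}\Lat(T).
\]
\end{proposition}

\begin{proof}
Fix $L$, and take $u$ from Lemma \ref{comb} with $(p,q)=(p_2,p_1\wedge q_1)$. Let $\tau=0$ if $q_1\le p_1$ and $\tau=1$ otherwise. With new independent signs $\varepsilon_m$, define
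\[
f_L(x,m)=\varepsilon_m\,e(\tau m\cdot x/P)\,u(x),\qquad\text{so that}\qquad\hat f_L(k,m)=\varepsilon_m\hat u(k-\tau m).
\]
For both values of $\tau$,
\[
\|f_L\|_{E_1}=N^{1/q_1}|M|^{1/p_1}\|\hat u\|_{p_1\wedge q_1},\qquad\|f_L\|_{E_2}=N^{1/2}|M|^{1/p_2}\|u\|_{p_2}.
\]
Define $g_L$ in the same way with $p_1',q_1',p_2'$ in place of $p_1,q_1,p_2$. The numbers $\rho,\delta$ are the same for both vectors, and
\[
\Big(\frac1{p_1\wedge q_1}-\frac12\Big)_++\Big(\frac1{p_1'\wedge q_1'}-\frac12\Big)_+=\omega(p_1,q_1).
\]
Thus \eqref{up} gives
\[
\E\|f_L\|_{E_1}\E\|g_L\|_{E_1^*}\lessapprox N|M|\,\delta^{\omega(p_1,q_1)},\qquad
\E\|f_L\|_{E_2}\E\|g_L\|_{E_2^*}\lessapprox N|M|\,\rho^{|\frac1{p_2}-\frac12|}.
\]
We apply Lemma \ref{functor} and H\"older's inequality. The factors $\kappa_i$ cancel, and we obtain
\begin{equation}\label{gain}
\begin{split}
\E\|Sf_L\|_X\,\E\|R^*g_L\|_{X^*}&\lessapprox N|M|\,\delta^{(1-\theta)\omega(p_1,q_1)}\rho^{\theta|\frac1{p_2}-\frac12|}\\
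&\le N|M|(\rho\delta)^\gamma=N|M|\,N^{-\gamma}.
\end{split}
\end{equation}

It remains to verify \eqref{dom}. For $w\in\C^{G\times M}$ write $w_m=w(\cdot,m)$ and $\widetilde w_m(x)=e(-\tau m\cdot x/P)w_m(x)$. By \eqref{kh}, Minkowski's inequality and \eqref{low},
\[
\E|\la w,f_L\ra|\gtrsim\E\Big(\sum_m|\la\widetilde w_m,u\ra|^2\Big)^{1/2}\ge\Big(\sum_m\big(\E|\la\widetilde w_m,u\ra|\big)^2\Big)^{1/2}\gtrsim\Big(\sum_m\|w_m\|_{(L)}^2\Big)^{1/2}.
\]
The same holds for $g_L$. By \eqref{rearr} and the Cauchy--Schwarz inequality,
\[
\sum_{x,m}|w(x,m)z(x,m)|\le\sum_L\sum_m\|w_m\|_{(L)}\|z_m\|_{(L)}\lesssim\sum_L\E|\la w,f_L\ra|\;\E|\la z,g_L\ra|.
\]
There are $O(\log N)$ values of $L$, so Lemma \ref{trace} and \eqref{gain} finish the proof.
\end{proof}

\section{Factorization through Banach lattices}

Let $X_i=M^{s_i,\alpha_i}_{p_i,q_i}$ with $\alpha_1<\alpha_2$. As in \cite[Proposition 3.1]{GFWZ}, we group the pieces of the finer decomposition according to the coarser one. We write $\Box_k,Q_k$ for the $\alpha_1$-decomposition and $\Delta_j,\widetilde Q_j$ for the $\alpha_2$-decomposition. Put
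\[
\Gamma_j=\{k:Q_k\cap\widetilde Q_j\ne\emptyset\},\quad\Gamma_j^*=\bigcup_{i\in j^*}\Gamma_i,\quad h_j=\lambda_j^{\alpha_1},\quad N_j=\lambda_j^{n(\alpha_2-\alpha_1)}.
\]
By (A1) and (A2), $|\Gamma_j^*|\lesssim N_j$ and each $k$ belongs to boundedly many $\Gamma_j^*$. Also $\lambda_k\sim\lambda_j$ for $k\in\Gamma_j^*$.

For $h>0$ let $C_m=h^{-1}(m+[0,1)^n)$, $m\in\Z^n$. We use the Wiener amalgam norm
\[
\|F\|_{p,h}=h^{n(\frac12-\frac1p)}\big\|(\|F\|_{L^2(C_m)})_m\big\|_{\ell^p},
\]
whose associate norm is $\|\cdot\|_{p',h}$. The first estimate below is a variant of the classical square function estimate for congruent cubes (see \cite{Co}).

\begin{lemma}\label{sq}
For $1\le p\le\infty$ we have, uniformly in $j$,
\begin{gather}
\big\|(\Box_kF)_{k\in\Gamma_j^*}\big\|_{L^p(\ell^2)}\lesssim\|F\|_{p,h_j},\qquad
\Big\|\sum_{k\in\Gamma_j}\Box_k^*F_k\Big\|_{p,h_j}\lesssim\|(F_k)\|_{L^p(\ell^2)},\label{s1}\\
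\|\Delta_j^*F\|_p\lesssim N_j^{(\frac12-\frac1p)_+}\|F\|_{p,h_j},\qquad
\|\Delta_j^*F\|_{p,h_j}\lesssim N_j^{(\frac1p-\frac12)_+}\|F\|_p.\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
After a dilation we may assume $h_j=1$. The symbols $\eta_k$, $k\in\Gamma^*_j$, then have bounded derivatives, and supports of bounded size and overlap. Let $K=\sum b_k\mathscr F^{-1}\eta_k$ with $\|b\|_{\ell^2}\le1$. Plancherel's theorem gives $\|(1+|y|)^{n+1}K\|_2\lesssim1$. We apply the Cauchy--Schwarz inequality to $K*F(x)$ on each cube and take the supremum over $b$. For $x\in C_l$ this yields
\[
\Big(\sum_k|\Box_kF(x)|^2\Big)^{1/2}\lesssim\sum_m(1+|l-m|)^{-n-1}\|F\|_{L^2(C_m)}.
\]
Young's inequality on $\Z^n$ proves the first part of \eqref{s1}. The same proof works for $\Box_k^*$, and duality gives the second part.

With $H=N_j^{1/n}$, the kernel of $\Delta_j^*$ is $O(H^n(1+H|y|)^{-n-1})$. If $p\le2$, then $\|\Delta_j^*F\|_p\lesssim\|F\|_p\le\|F\|_{p,1}$. If $p>2$, we use Young's inequality with the kernel in $L^r$, $1/r=1/2+1/p$, to get
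\[
\|\Delta_j^*F\|_{L^p(C_l)}\lesssim N_j^{\frac12-\frac1p}\sum_m(1+|l-m|)^{-n-1}\|F\|_{L^2(C_m)}.
\]
This proves the first part of \eqref{s2}. The second follows by duality.
\end{proof}

For a sequence $F=(F_j)_j$ and $z\in\C$ we write $W^zF=(\lambda_j^zF_j)_j$.

\begin{proposition}[\textbf{Two lattice models}]\label{models}
Let $(\tau_1,\tau_2)$ be one of the pairs
\[
\Big(0,\ n(\alpha_2-\alpha_1)\Big|\frac1{p_2}-\frac12\Big|\Big),\qquad\big(n(\alpha_2-\alpha_1)\,\omega(p_1,q_1),\ 0\big).
\]
There are solid Banach function spaces $Y_1,Y_2$ on one measure space, whose elements are sequences $F=(F_j)_j$, and linear maps $U,V$ with $VU=\mathrm{Id}$, such that
\[
W^\sigma UJ^{-\sigma}:X_i\to Y_i\quad(\sigma\in\R)\qquad\text{and}\qquad VW^{-\tau_i}:Y_i\to X_i
\]
are bounded for $i=1,2$.
\end{proposition}

\begin{proof}
Below, $Y_i$ depends on $s_i$ only through the weight $\lambda_j^{s_i}$. By the lifting property of $J^{-\sigma}$, it suffices to treat $\sigma=0$. The series defining $V$ converge in $\mathscr S'$.

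\textbf{Case 1. The first pair.} Let $F_j=(F_{j,k})_{k\in\Gamma_j}$, and set
\[
Uf=(\Box_k\Delta_jf)_{j,k},\qquad VF=\sum_j\sum_{k\in\Gamma_j}\Delta_j^*\Box_k^*F_{j,k}.
\]
Then $VU=\mathrm{Id}$. Define
\begin{align*}
\|F\|_{Y_1}&=\big\|(\lambda_j^{s_1}\|F_{j,k}\|_{p_1})_{j,k}\big\|_{\ell^{q_1}},\\
\|F\|_{Y_2}&=\big\|\big(\lambda_j^{s_2}N_j^{-(1/p_2-1/2)_+}\|F_j\|_{L^{p_2}(\ell^2)}\big)_j\big\|_{\ell^{q_2}}.
\end{align*}
Each $k$ occurs for boundedly many $j$, so the claims for $i=1$ follow from \eqref{syn} and the definition of $X_1$. For $i=2$, Lemma \ref{sq} and $\Delta_j=\Delta_j^*\Delta_j$ give
\begin{align*}
\|(\Box_k\Delta_jf)_k\|_{L^{p_2}(\ell^2)}&\lesssim N_j^{(1/p_2-1/2)_+}\|\Delta_jf\|_{p_2},\\
\Big\|\Delta_j^*\sum_k\Box_k^*F_{j,k}\Big\|_{p_2}&\lesssim N_j^{(1/2-1/p_2)_+}\|F_j\|_{L^{p_2}(\ell^2)}.
\end{align*}
The product of the two factors is $\lambda_j^{\tau_2}$. Summing in $j$ with bounded overlap proves the claims.

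\textbf{Case 2. The second pair.} Set $Uf=(\Delta_jf)_j$ and $VF=\sum_j\Delta_j^*F_j$. Let $r_-=p_1\wedge q_1\wedge2$ and $r_+=p_1\vee q_1\vee2$. Define
\[
\|F\|_{Y_1}=\big\|\big(\lambda_j^{s_1}N_j^{\frac1{q_1}-\frac1{r_-}}\|F_j\|_{p_1,h_j}\big)_j\big\|_{\ell^{q_1}},\qquad
\|F\|_{Y_2}=\big\|(\lambda_j^{s_2}\|F_j\|_{p_2})_j\big\|_{\ell^{q_2}}.
\]
The claims for $i=2$ follow from \eqref{syn}. For a family $g$ of $O(N_j)$ functions, the inequalities of Minkowski and H\"older give
\begin{align*}
\|g\|_{L^{p_1}(\ell^2)}&\le\|g\|_{\ell^{r_-}(L^{p_1})}\lesssim N_j^{\frac1{r_-}-\frac1{q_1}}\|g\|_{\ell^{q_1}(L^{p_1})},\\
\|g\|_{\ell^{q_1}(L^{p_1})}&\lesssim N_j^{\frac1{q_1}-\frac1{r_+}}\|g\|_{\ell^{r_+}(L^{p_1})}\le N_j^{\frac1{q_1}-\frac1{r_+}}\|g\|_{L^{p_1}(\ell^2)}.
\end{align*}
We combine these with \eqref{s1} and $\Delta_jf=\sum_{k\in\Gamma_j}\Box_k^*\Delta_j\Box_kf$, and obtain
\begin{align*}
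\|\Delta_jf\|_{p_1,h_j}&\lesssim N_j^{\frac1{r_-}-\frac1{q_1}}\big\|(\Box_kf)_{k\in\Gamma_j}\big\|_{\ell^{q_1}(L^{p_1})},\\
\big\|(\Box_k\Delta_j^*F_j)_{k\in\Gamma_j^*}\big\|_{\ell^{q_1}(L^{p_1})}&\lesssim N_j^{\frac1{q_1}-\frac1{r_+}}\|F_j\|_{p_1,h_j}.
\end{align*}
The product of the two factors is $N_j^{\omega(p_1,q_1)}=\lambda_j^{\tau_1}$. Each $k$ lies in boundedly many $\Gamma_j^*$, so summing in $j$ proves the claims for $i=1$.
\end{proof}

\section{The interpolation spaces between $\alpha$-modulation spaces}

We keep the notation $X_i=M^{s_i,\alpha_i}_{p_i,q_i}$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Necessity.} Let $P$ be a large prime, $d=n$, $M=G$ and $\lambda=P^{1/(\alpha_2-\alpha_1)}$. Then $N^\gamma=\lambda^{\sigma_*}$. The progression
\[
\Xi=\{\lambda e_1+\lambda^{\alpha_1}k:k\in G\}
\]
has diameter $O(\lambda^{\alpha_2})$, and $\la\xi\ra\sim\lambda$ on it. By (A1) it is spread for $X_1$, and by (A2) it is concentrated for $X_2$, with $C_1$ independent of $P$. By Proposition \ref{transfer}, the maps \eqref{SR} satisfy the assumptions of Proposition \ref{local}. Taking $\Lambda$ small, we also have
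\[
\tr(RJ^{-\sigma}S)=\sum_{k,m}\int\la\xi\ra^{-\sigma}|\hat\psi_{k,m}(\xi)|^2\,d\xi\sim\lambda^{-\sigma}N^2 .
\]
Hence $\lambda^{\sigma_*-\sigma}\lesssim(\log\lambda)^C\Lat(J^{-\sigma})$. Letting $P\to\infty$ gives $\Lat(J^{-\sigma})=\infty$ for $0\le\sigma<\sigma_*$. If \eqref{exc} fails, then $\sigma_*>0$, and the case $\sigma=0$ shows that $X$ has no local unconditional structure.

\textbf{Sufficiency.} In Proposition \ref{models}, choose the pair with $(1-\theta)\tau_1+\theta\tau_2=\sigma_*$. By Lemma \ref{functor}, $Z=\FF(Y_1,Y_2)$ is a Banach lattice. The operator $A=W^\sigma UJ^{-\sigma}$ is bounded from $X$ to $Z$, and $B=VW^{-\sigma}$ satisfies $BA=J^{-\sigma}$. It remains to show that $B:Z\to X$ is bounded.

If \eqref{exc} holds, then $\tau_1=\tau_2=0$, so $V:Z\to X$ is bounded. This completes (1).

Let $\pi_\nu$ be the restriction to the indices with $\lambda_j=2^\nu$. Then $\|V\pi_\nu\|_{Y_i\to X_i}\lesssim2^{\nu\tau_i}$, and so $\|V\pi_\nu\|_{Z\to X}\lesssim2^{\nu\sigma_*}$. For $\sigma>\sigma_*$ the series $B=\sum_\nu2^{-\nu\sigma}V\pi_\nu$ converges in operator norm. This completes (2).

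For (3), let $\pi$ be the restriction to any finite set of indices $j$. The analytic family $VW^{-(1-z)\tau_1-z\tau_2}\pi$ maps $Y_1$ to $X_1$ for $\operatorname{Re}z=0$ and $Y_2$ to $X_2$ for $\operatorname{Re}z=1$, with bounds independent of $z$ and $\pi$. It is a finite sum of operators between the couples, multiplied by scalar exponentials. Hence $VW^{-\sigma_*}\pi:Z\to X$ is bounded uniformly in $\pi$.

Finally, sequences with finitely many nonzero $F_j$ are dense in $Z$. Indeed, $Y_1\cap Y_2$ is dense in $Z$. The tails of $F\in Y_1\cap Y_2$ are bounded in both spaces and tend to zero in a space $Y_i$ with $q_i<\infty$. By Lemma \ref{functor} they tend to zero in $Z$. Since $VW^{-\sigma_*}$ is continuous from $Y_1+Y_2$ to $\mathscr S'$, it is bounded from $Z$ to $X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{any}}]
Suppose that $X=M^{s,\alpha}_{p,q}$ is an interpolation space. By the closed graph theorem, $\|T\|_{X\to X}\lesssim\max_i\|T\|_{X_i\to X_i}$ for all operators on the couple (see \cite[Section 2.4]{BL}).

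Let $d=1$ and $M=G$. For a given prime $P$, take $\lambda$ large and put
\[
\Xi=\{(\lambda+k\lambda^{\alpha_1})e_1\}_{k\in G},\qquad\Xi'=\{(\lambda+k\lceil\lambda^{\alpha-\alpha_1}\rceil\lambda^{\alpha_1})e_1\}_{k\in G}.
\]
Both are spread for $X_1$ and concentrated for $X_2$. For $X$, however, $\Xi$ is concentrated and $\Xi'$ is spread. One step is an integer multiple of the other, so we may define $S,R$ and $S',R'$ with the same $\Lambda$. For each of the three spaces, the two progressions then have the same $\kappa$.

By \eqref{ret}, the operators $S'R$ and $SR'$ have norm $\lessapprox1$ on $X_1$ and $X_2$, hence on $X$. They exchange $Sa$ and $S'a$. Applying \eqref{ret} to $X$, we get
\[
\|a\|_{\cE_{p,q}}\lessapprox\|a\|_{\cL_p}\lessapprox\|a\|_{\cE_{p,q}}.
\]
For $\hat a(k,m)=1_{\{k=m\}}$ these norms are $N^{1/q}$ and $N^{1/p}$. For $\hat a(k,m)=1_{\{m=0\}}$ they are $N^{1/q}$ and $N^{1-1/p}$. Letting $P\to\infty$ forces $p=q=2$.
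\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{FL}}]
If $q=2$, the couple consists of two Lebesgue spaces. If $p=2$, the same is true after a Fourier transform. In both cases Lemma \ref{functor} applies.

Otherwise let $d=1$ and $M=\{0\}$. Put $Sa(x)=\varphi(x)\sum_k\hat a(k)e(2kx_1)$ on $\R^n$, and $Sa(x)=\sum_k\hat a(k)e(kx_1)$ on $\T^n$. Then $\|Sa\|_{\mathscr FL^q}\sim\|a\|_{\cE_{q,q}}$, and $\|Sa\|_p\lessapprox\|a\|_{\cL_p}$ by \eqref{per} and \eqref{mz}. These bounds hold for all exponents, so duality gives the corresponding bounds for the adjoint $R$. Since $RS=\mathrm{Id}$, Proposition \ref{local} with $p_1=q_1=q$ and $p_2=p$ yields $N^\gamma\lessapprox\Lat(\mathrm{Id})$. As $\gamma>0$ and $N$ is arbitrarily large, $\Lat(\mathrm{Id})=\infty$.
\end{proof}

The obstruction needs nothing more than long progressions. This lets us extend part (1) of Theorem \ref{main} to general decompositions, under assumptions modeled on the subordinateness and relative moderateness of \cite{Vo}. They hold, for instance, for the parabolic (curvelet) and dyadic decompositions with power weights.

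\begin{theorem}[\textbf{General decomposition spaces}]\label{general}
Let $X_1=\cD^w_{p_1,q_1}$ and $X_2=\cD^{\widetilde w}_{p_2,q_2}$, $1\le p_i,q_i\le\infty$, be built on decompositions with supports $Q_k$ and $\widetilde Q_j$. Put $\Gamma_j=\{k:Q_k\cap\widetilde Q_j\ne\emptyset\}$. Assume that, with uniform constants,
\begin{enumerate}
\item each $k$ belongs to boundedly many $\Gamma_j$;
\item $w_k\sim w_l$ and $|Q_k|\lesssim|\widetilde Q_j|/|\Gamma_j|$ for $k,l\in\Gamma_j$;
\item each $\widetilde Q_j$ contains a convex set $K_j$ with $|K_j|\gtrsim|\widetilde Q_j|$.
\end{enumerate}
Let $\FF$ have exponent $\theta\in(0,1)$. Then $\FF(X_1,X_2)$ has local unconditional structure if and only if $\sup_j|\Gamma_j|<\infty$ or \eqref{exc} holds.
\end{theorem}

\begin{proof}
Suppose that $\sup_j|\Gamma_j|<\infty$ or $p_2=2$. We use $U,V$ from Case 1 of Proposition \ref{models}, with the norms
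\[
\big\|(w_k\|F_{j,k}\|_{p_1})_{j,k}\big\|_{\ell^{q_1}},\qquad\big\|(\widetilde w_j\|F_j\|_{L^{p_2}(\ell^2)})_j\big\|_{\ell^{q_2}}.
\]
They are bounded at the first endpoint by (1). At the second they are bounded by the triangle inequality or by Plancherel's theorem, respectively.

Suppose that $p_1=q_1=2$. We choose $k(j)\in\Gamma_j$ and use $U,V$ from Case 2, with the norms $\|(w_{k(j)}\|F_j\|_2)_j\|_{\ell^2}$ and $\|(\widetilde w_j\|F_j\|_{p_2})_j\|_{\ell^{q_2}}$. They are bounded by (2), Plancherel's theorem and \eqref{syn}. In all these cases $\FF(X_1,X_2)$ is complemented in a lattice by Lemma \ref{functor}.

Conversely, suppose that $\sup_j|\Gamma_j|=\infty$ and $\gamma>0$. Fix a prime $P$. Choose $x,y$ uniformly and independently in $K_j$, and put $\xi_k=x+k(y-x)/P\in K_j$ for $0\le k<P$. For $k\ne k'$, the pair $(\xi_k,\xi_{k'})$ has density at most $P^n/|K_j|^2$. So the probability that some $Q_l$ contains two of these points is at most
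\[
\frac{P^{n+2}}{|K_j|^2}\sum_{l\in\Gamma_j}|Q_l|^2\lesssim\frac{P^{n+2}}{|\Gamma_j|}.
\]
This is less than $1$ for a suitable $j$. We obtain a progression of length $P$ which is spread for $X_1$ and concentrated for $X_2$, with $C_1$ independent of $P$. Propositions \ref{transfer} and \ref{local} with $d=1$ give $P^\gamma\lessapprox\Lat(\mathrm{Id})$. Hence $\Lat(\mathrm{Id})=\infty$.
\end{proof}

\begin{remark}
In the exceptional cases \eqref{exc}, Proposition \ref{models} identifies the complex interpolation space. Let $q_1\wedge q_2<\infty$, and let $s,1/p,1/q$ be the usual convex combinations of the endpoint parameters. If $p_1=q_1=2$, the space is $M^{s,\alpha_2}_{p,q}$. If $p_2=2$, interpolating the mixed norms of Case 1 gives the norm
\[
\Big\|\Big(\lambda_j^s\big\|(\|\Box_k\Delta_jf\|_p)_{k\in\Gamma_j}\big\|_{\ell^r}\Big)_j\Big\|_{\ell^q},\qquad\frac1r=\frac{1-\theta}{q_1}+\frac\theta2 .
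\]
By Proposition \ref{old}, this is not an $\alpha$-modulation space when $q_2\ne2$ and $(p_1,q_1)\ne(2,2)$.
\end{remark}

\begin{remark}
Our arguments use duality and are restricted to $p_i,q_i\ge1$. When $\sigma_*>0$, we have settled the endpoint $\sigma=\sigma_*$ only in the situation of Theorem \ref{main}(3).
\end{remark}

\end{document}
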